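\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[cmtip,all]{xy}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{note}{Note on related work}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\id}{\mathsf{id}}
\newcommand{\co}{\mathrm{co}}

\begin{document}

\title[Hopf modules in duoidal categories]{A direct proof of the fundamental
theorem of Hopf modules in duoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fundamental Theorem of Hopf Modules in a duoidal category, due to B\"ohm,
Chen and Zhang, is proved without any comonadicity or adjoint lifting theorem.
The inverse of the comparison functor is obtained by splitting an explicit
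idempotent, whose properties follow from naturality and a triangle identity.
\end{abstract}
\maketitle

\section*{Introduction}

Hopf algebras can be recognized among the bialgebras $A$ over a commutative
ring $k$ by any one of the following properties.
\begin{itemize}
\item[(a)] $A$ has an antipode $S$.
\item[(b)] The Galois map $\beta_Q:Q\otimes A\to Q\otimes A$,
$q\otimes a\mapsto qa_1\otimes a_2$, is bijective for every right $A$-module
$Q$.
\item[(c)] The functor $(-)\otimes A$ from $k$-modules to $A$-Hopf modules is
an equivalence.
\end{itemize}

Properties (b) and (c) keep their meaning for a bimonoid $A$ in a duoidal
category $\M$ in the sense of Aguiar and Mahajan \cite{AM}. Such a category has
two monoidal units $I$ and $J$, and the role of $k$-modules is taken by the
category $\M^I$ of $I$-comodules. Suppose that idempotents split in $\M$ and
that the canonical functor $H$ from $I$-comodules to $J$-modules is fully
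faithful. B\"ohm, Chen and Zhang \cite[Theorem 3.11]{BCZ} proved that (b) and
(c) are then still equivalent, and that they hold exactly when the unit
$I\to A$ is a Galois extension.

Their proof combines the Adjoint Lifting Theorem, a comonadicity theorem for
$H$ and a series of computations with the interchange law. A shorter proof was
found by Mesablishvili and Wisbauer \cite{MW}, who need $H$ only to be
separable. It passes through contractible pairs, Beck's theorem and a general
criterion for a lifted functor to be an equivalence. The purpose of this paper
is to prove the theorem, also under their weaker hypothesis, with none of these
tools.

Our model is the classical proof of (a)$\Rightarrow$(c) by Larson and Sweedler
\cite{LS}. There a Hopf module $X$, with coaction
$\rho_X:x\mapsto x_0\otimes x_1$, is projected onto its coinvariants by the map
$x\mapsto x_0S(x_1)$. No antipode is at our disposal, but this map factorizes as
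$$
\xymatrix@C=35pt{
X\ar[r]^-{\rho_X}&X\otimes A\ar[r]^-{\beta_X^{-1}}&
X\otimes A\ar[r]^-{X\otimes\varepsilon}&X,}
$$
and each factor has a duoidal counterpart. The last one is a natural retraction
of the unit of an adjunction, and the only purpose of the hypothesis on $H$ is
to supply such a retraction. The identities usually derived from the antipode
axioms turn out to be instances of naturality.

Section \ref{sec:prelim} sets up the notions occurring in the theorem and
contains the two computations with the interchange law that we need. The
theorem is proved in Section \ref{sec:fthm}. Apart from definitions, we use
only the elementary properties of adjunctions and the Yoneda lemma. Section
\ref{sec:ex} exhibits the projection in two examples, and a closing note
records what is owed to earlier work.

\section{Preliminaries}\label{sec:prelim}

\subsection{Duoidal categories and Hopf modules}

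Let $\M$ be a duoidal category \cite[Definition 6.1]{AM}, with monoidal
structures $(\circ,I)$ and $(\bullet,J)$ and with interchange law
$$
\zeta:(M\bullet N)\circ(M'\bullet N')\to(M\circ M')\bullet(N\circ N').
$$
Composition is written as a dot, and the associativity and unit constraints are
suppressed. The object $I$ is a $\bullet$-comonoid with comultiplication
$\delta$ and counit $\tau:I\to J$, and $J$ is a $\circ$-monoid with unit
$\tau$. Two of the axioms read
\begin{equation}\label{eq:unitality}
\zeta.(\delta\circ(M\bullet N))=\id=\zeta.((M\bullet N)\circ\delta).
\end{equation}

Throughout, $A$ is a bimonoid in $\M$ \cite[Definition 6.25]{AM}. Thus it is a
$\circ$-monoid $(A,\mu,\eta)$ and a $\bullet$-comonoid $(A,\Delta,\varepsilon)$
such that $\mu$ and $\eta$ are comonoid morphisms. In particular,
$\Delta.\eta=(\eta\bullet\eta).\delta$ and $\varepsilon.\eta=\tau$. Modules and
comodules are right ones, with actions denoted by $\gamma$ and coactions by
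$\rho$. The category $\M_A$ of $A$-modules is monoidal under $\bullet$, and the
category $\M^A$ of $A$-comodules is monoidal under $\circ$
\cite[Section 6.6]{AM}.

A {\em Hopf module} is an $A$-module and $A$-comodule $X$ such that
$\rho_X.\gamma=(\gamma\bullet\mu).\zeta.(\rho_X\circ\Delta)$. This says that
$X$ is a comodule over the comonoid $A$ in $\M_A$, or equally a module over the
monoid $A$ in $\M^A$. Hopf modules form a category $\M^A_A$, in which a
morphism is invertible as soon as it is invertible in $\M$. By the first
description, the forgetful functor $\M^A_A\to\M_A$ has the right adjoint
$(-)\bullet A$, with unit $\rho_X$ and counit $Q\bullet\varepsilon$:
\begin{equation}\label{eq:cofree}
\M_A(X,Q)\cong\M^A_A(X,Q\bullet A),\qquad g\mapsto(g\bullet A).\rho_X.
\end{equation}
We omit this forgetful functor from the notation.

An $I$-comodule $Z$ becomes an $A$-comodule via $\eta$. By the second
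description, the free module $Z\circ A$ is then a Hopf module. This defines the
{\em comparison functor}
$$
K:\M^I\to\M^A_A,\qquad KZ=Z\circ A,\qquad
\rho_{KZ}=\zeta.(\rho_Z\circ\Delta).
$$
Viewed as a functor to $\M_A$, it is the composite of the two left adjoints
$\M^I\to\M\to\M_A$. So it has the right adjoint $R:\M_A\to\M^I$, where
$RQ=Q\bullet I$ carries the coaction $Q\bullet\delta$:
\begin{equation}\label{eq:free}
\M^I(Z,RQ)\cong\M_A(KZ,Q),\qquad h\mapsto c_Q.Kh.
\end{equation}
The unit and the counit are
$$
u_Z=((Z\circ\eta)\bullet I).\rho_Z:Z\to RKZ,\qquad
c_Q=\gamma.((Q\bullet\tau)\circ A):KRQ\to Q.
$$
Note that $c_Q$ is only a morphism of $A$-modules, even if $Q$ is a Hopf module.

For the same reason, $H=(-)\circ J:\M^I\to\M_J$ has the right adjoint
$(-)\bullet I$, with unit
$$
\nu_Z=((Z\circ\tau)\bullet I).\rho_Z:Z\to(Z\circ J)\bullet I.
$$
So $H$ is fully faithful if and only if $\nu$ is invertible. We call $H$
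{\em separable} if $\nu$ has a natural retraction; this agrees with the usual
notion by \cite[Theorem 1.2]{Raf}.

\subsection{The Galois morphism}

For an $A$-module $(Q,\gamma)$, the {\em Galois morphism} is
$$
\beta_Q=\big(\xymatrix@C=32pt{
(Q\bullet I)\circ A\ar[r]^-{\id\circ\Delta}&
(Q\bullet I)\circ(A\bullet A)\ar[r]^-\zeta&
(Q\circ A)\bullet A\ar[r]^-{\gamma\bullet A}&
Q\bullet A}\big).
$$

\begin{lemma}\label{lem:beta}
The Galois morphism is a morphism of Hopf modules $KRQ\to Q\bullet A$, natural
in $Q$. For every $I$-comodule $Z$, the map
\begin{equation}\label{eq:bij}
\M^I(Z,RQ)\to\M^A_A(KZ,Q\bullet A),\qquad h\mapsto\beta_Q.Kh
\end{equation}
is bijective. Moreover,
\begin{equation}\label{eq:beta}
(Q\bullet\varepsilon).\beta_Q=c_Q
\qquad\text{and}\qquad
\beta_{KZ}.Ku_Z=\rho_{KZ}.
\end{equation}
\end{lemma}

\begin{proof}
By the naturality of $\zeta$ and the counitality of $\delta$,
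$$
(c_Q\bullet A).\rho_{KRQ}
=(\gamma\bullet A).\zeta.
\big(((Q\bullet\tau\bullet I).(Q\bullet\delta))\circ\Delta\big)=\beta_Q.
$$
So $\beta_Q$ is the image of $c_Q$ under \eqref{eq:cofree}. This gives the first
assertion and the first identity in \eqref{eq:beta}. Since $Kh$ is colinear,
$\beta_Q.Kh=((c_Q.Kh)\bullet A).\rho_{KZ}$. Hence \eqref{eq:bij} is the
composite of the bijections \eqref{eq:free} and \eqref{eq:cofree}. They send
$u_Z$ to $\id$ and then to $\rho_{KZ}$, which is the second identity.
\end{proof}

\subsection{Galois extensions}

The {\em coinvariant part} of a Hopf module $X$ is the equalizer
$\iota:X^\co\to X\bullet I$ in $\M^I$, if it exists, of
$$
\varphi^0=\rho_X\bullet I,\quad
\varphi^1=(X\bullet\eta\bullet I).(X\bullet\delta)\ :\
X\bullet I\to X\bullet A\bullet I.
$$
For $X=A$ it is a submonoid of $A\bullet I$. Galois extensions are defined in
\cite[Definition 2.9]{BCZ}. For the extension $\eta:I\to A$, the conditions
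there on relative tensor products are empty, since the product over $I$ is
$\circ$ itself. Thus $I\to A$ is an {\em $A$-Galois extension} when
\begin{itemize}
\item[(G1)] every Hopf module has a coinvariant part;
\item[(G2)] the coinvariant part of $A$ is the monoid $I$, and
$(A\bullet\tau).\iota=\eta$;
\item[(G3)] $\beta$ is a natural isomorphism.
\end{itemize}

\begin{lemma}\label{lem:phi}
For every Hopf module $X$ we have $\varphi^1=R\beta_X.u_{RX}$.
\end{lemma}

\begin{proof}
By $\Delta.\eta=(\eta\bullet\eta).\delta$, the naturality of $\zeta$ and
\eqref{eq:unitality},
$$
\beta_X.((X\bullet I)\circ\eta)
=(\gamma\bullet A).((X\circ\eta)\bullet\eta).\zeta.((X\bullet I)\circ\delta)
=X\bullet\eta.
$$
Now apply $(-)\bullet I$ and precompose with $X\bullet\delta$.
\end{proof}

\section{The fundamental theorem of Hopf modules}\label{sec:fthm}

\subsection{Splitting the unit and the counit}

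The hypothesis on $H$ splits the unit of the adjunction \eqref{eq:free}, and
the invertibility of $\beta$ splits its counit at every Hopf module.

\begin{lemma}\label{lem:r}
If $H$ is fully faithful, or just separable, then there are morphisms of
$I$-comodules $r_Z:RKZ\to Z$, natural in $Z$, such that $r_Z.u_Z=\id$.
\end{lemma}

\begin{proof}
Since $\varepsilon.\eta=\tau$, we have
$((Z\circ\varepsilon)\bullet I).u_Z=\nu_Z$. So we may take
$r_Z=\nu'_Z.((Z\circ\varepsilon)\bullet I)$, where $\nu'$ is the inverse, or a
natural retraction, of $\nu$.
\end{proof}

\begin{lemma}\label{lem:sigma}
If $\beta$ is invertible, then $\sigma_X=\beta_X^{-1}.\rho_X:X\to KRX$ is a
morphism of Hopf modules, natural in the Hopf module $X$, and
$$
c_X.\sigma_X=\id,\qquad\sigma_{KZ}=Ku_Z.
$$
\end{lemma}

\begin{proof}
Both $\rho_X$ and $\beta_X$ are natural morphisms of Hopf modules. The
identities follow from \eqref{eq:beta} and $(X\bullet\varepsilon).\rho_X=\id$.
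\end{proof}

\subsection{Full faithfulness}

\begin{proposition}\label{prop:ff}
If $H$ is separable and $\beta$ is invertible, then $K$ is fully faithful.
\end{proposition}

\begin{proof}
A morphism $h:Z\to Z'$ in $\M^I$ is recovered from $Kh$ as
$h=r_{Z'}.RKh.u_Z$. For a morphism of Hopf modules $f:KZ\to KZ'$, the
naturality of $\sigma$ gives
\[
f=Kr_{Z'}.\sigma_{KZ'}.f=Kr_{Z'}.KRf.\sigma_{KZ}=K(r_{Z'}.Rf.u_Z).\qedhere
\]
\end{proof}

\subsection{The projection onto the coinvariants}

Idempotents split in $\M^I$ whenever they split in $\M$. Indeed, if a colinear
idempotent on $Z$ splits in $\M$ as $i.p$ with $p.i=\id$, then
$(p\bullet I).\rho_Z.i$ is a coaction making $i$ and $p$ colinear.

\begin{proposition}\label{prop:e}
Suppose that idempotents split in $\M$, that $H$ is separable and that $\beta$
is invertible. For every Hopf module $X$, the morphism of $I$-comodules
$$
e_X=\big(\xymatrix{RX\ar[r]^-{R\sigma_X}&RKRX\ar[r]^-{r_{RX}}&RX}\big)
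$$
is idempotent. If $p:RX\to Z$ and $i:Z\to RX$ split it, then
$Kp.\sigma_X:X\to KZ$ is an isomorphism of Hopf modules with inverse $c_X.Ki$.
\end{proposition}

\begin{proof}
The naturality of $\sigma$ at the morphism $\sigma_X$ gives
\begin{equation}\label{eq:key}
KR\sigma_X.\sigma_X=\sigma_{KRX}.\sigma_X=Ku_{RX}.\sigma_X.
\end{equation}
Composing \eqref{eq:key} with $Kr_{RX}$, we get
\begin{equation}\label{eq:fix}
Ke_X.\sigma_X=\sigma_X.
\end{equation}
Using in turn the naturality of $r$ at $R\sigma_X$, equation \eqref{eq:key} and
the naturality of $r$ at $u_{RX}$, we get
\begin{equation}\label{eq:fork}
R\sigma_X.e_X=r_{RKRX}.R(KR\sigma_X.\sigma_X)
=r_{RKRX}.R(Ku_{RX}.\sigma_X)=u_{RX}.e_X.
\end{equation}
Composing \eqref{eq:fork} with $r_{RX}$ shows that $e_X.e_X=e_X$.

Let $e_X=i.p$ and $p.i=\id$. By \eqref{eq:fix},
$$
(c_X.Ki).(Kp.\sigma_X)=c_X.\sigma_X=\id.
$$
By \eqref{eq:fork}, $R\sigma_X.i=u_{RX}.i$. So the naturality of $c$ and a
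triangle identity give
\[
(Kp.\sigma_X).(c_X.Ki)=Kp.c_{KRX}.K(R\sigma_X.i)
=Kp.c_{KRX}.Ku_{RX}.Ki=Kp.Ki=\id.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:coinv}
In the situation of Proposition \ref{prop:e}, $i:Z\to RX$ is the coinvariant
part of $X$. Conditions {\rm(G1)} and {\rm(G2)} hold.
\end{corollary}

\begin{proof}
We saw that $R\sigma_X.i=u_{RX}.i$. If also $R\sigma_X.h=u_{RX}.h$, then
composing with $r_{RX}$ gives $i.p.h=h$. As $i$ is monic, it is therefore the
equalizer of $R\sigma_X$ and $u_{RX}$. The isomorphism $R\beta_X$ turns this
pair into $R\rho_X=\varphi^0$ and, by Lemma \ref{lem:phi}, $\varphi^1$. This
proves the first assertion and (G1).

By \eqref{eq:unitality}, the Hopf module $A$ is $KI$. The naturality of $r$
gives $e_{KI}=r_{RKI}.RKu_I=u_I.r_I$, so we may take $Z=I$ and
$i=u_I=(\eta\bullet I).\delta$. This is the unit of the monoid $A\bullet I$, so
the monoid structure induced on $I$ is the trivial one. Finally,
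$(A\bullet\tau).i=\eta$ by the counitality of $\delta$.
\end{proof}

\subsection{The Fundamental Theorem}

\begin{theorem}[{\cite[Theorem 3.11]{BCZ}, \cite{MW}}]\label{thm:main}
Assume that idempotents split in the duoidal category $\M$, and that
$H:\M^I\to\M_J$ is fully faithful or, more generally, separable. For a bimonoid
$A$ in $\M$, each of the following statements implies the others.
\begin{itemize}
\item[(i)] The unit $I\to A$ is an $A$-Galois extension.
\item[(ii)] The Galois morphism $\beta_Q$ is invertible for every $A$-module
$Q$.
\item[(iii)] The comparison functor $K:\M^I\to\M^A_A$ is an equivalence.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Leftrightarrow$(ii). Statement (ii) is (G3), and it implies (G1) and (G2)
by Corollary \ref{cor:coinv}.

(ii)$\Rightarrow$(iii). The functor $K$ is fully faithful by Proposition
\ref{prop:ff} and essentially surjective by Proposition \ref{prop:e}.

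(iii)$\Rightarrow$(ii). Since $K$ is fully faithful and \eqref{eq:bij} is
bijective, composition with $\beta_Q$ is a bijection
$\M^A_A(X,KRQ)\to\M^A_A(X,Q\bullet A)$ whenever $X=KZ$. Every Hopf module is
isomorphic to one of this form, so $\beta_Q$ is invertible by the Yoneda lemma.
\end{proof}

\begin{remark}
The proof describes the inverse of $K$. The idempotent $e_X$ is natural in $X$,
so its image $X^\co$ is functorial in $X$ and $i:X^\co\to X\bullet I$ is
natural. Hence the isomorphism $c_X.Ki:X^\co\circ A\to X$ is natural too.
\end{remark}

\subsection{The dual situation}

Reversing all arrows and exchanging the two monoidal structures gives another
duoidal category, with the same bimonoids and the same Hopf modules. There
Theorem \ref{thm:main} takes the following form, which is
\cite[Theorem 3.14]{BCZ}.

\begin{corollary}
Assume that idempotents split in $\M$ and that $(-)\bullet I:\M_J\to\M^I$ is
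fully faithful. Then $(-)\bullet A:\M_J\to\M^A_A$ is an equivalence if and only
if
$$
((Q\circ J)\bullet\mu).\zeta.(\rho_Q\circ A):Q\circ A\to(Q\circ J)\bullet A
$$
is invertible for every $A$-comodule $Q$.
\end{corollary}

\section{Examples}\label{sec:ex}

\subsection{Hopf algebras}

Let $\M$ be the category of $k$-modules, with both products equal to $\otimes$,
and let $A$ be a Hopf algebra. Then $r_Z=Z\otimes\varepsilon$ and
$\sigma_X(x)=x_0S(x_1)\otimes x_2$. So $e_X(x)=x_0S(x_1)$ is the projection of
Larson and Sweedler.

\subsection{Groupoids}

In the duoidal category of spans over a set, bimonoids are the small categories
with that set of objects, and $\beta_Q(q,a)=(qa,a)$; see
\cite[Section 4.2]{BCZ}. A Hopf module is an $A$-module $X$ with a module map
$d:X\to A$, and $RX$ consists of the elements whose source and target agree.
Let $A$ be a groupoid. Then $r_Z(z,a)=z$ and
$\sigma_X(x)=(x\,d(x)^{-1},d(x))$. So $e_X(x)=x\,d(x)^{-1}$, and $X^\co$
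consists of those $x$ for which $d(x)$ is an identity arrow.

\begin{note}
Theorem \ref{thm:main} is not new; only its proof is offered as a
contribution. The closest earlier proof is that of Mesablishvili and Wisbauer
\cite{MW}. The separability hypothesis is theirs, and so is the idea of
transferring it from $H$ to $(-)\circ A$, which underlies Lemma \ref{lem:r}.
They start from the criterion \cite[Theorem 4.4]{Mes08} that $K$ is an
equivalence exactly when $\beta$ is invertible and $(-)\circ A:\M^I\to\M_A$ is
comonadic. To prove comonadicity, they factorize $H$ through the Kleisli
category of $A$ by means of $(-)\circ_AJ$. They then reflect contractible pairs
along $H$ by a result of \cite{Mes06}, split the equalizers of these pairs and
apply Beck's theorem; see \cite[Proposition 1.13]{MW}. Here all of these steps
are replaced by Propositions \ref{prop:ff} and \ref{prop:e} and the Yoneda
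argument in Theorem \ref{thm:main}. We never need the comonad of the adjunction
\eqref{eq:free}, nor the fact that $\beta$ is a comonad morphism.

Another way to the comonadicity of a separable left adjoint is the dual of
\cite[Proposition 3.5 and Corollary 3.6]{Chen}. Like our argument, it exhibits
objects as retracts of those in the image of the comparison functor. It does so
by way of separable monads and the separability of their forgetful functors;
see also \cite{AB}.

The idempotent $e_X$ has two precedents. For Hopf algebras it is the projection
of \cite{LS}, which was carried over to braided categories with split
idempotents by Bespalov and Drabant \cite{BD}. Formally, it is an instance of
Par\'e's observation \cite[Section IV.1, Exercise 4]{ML} that if two natural
transformations satisfy one triangle identity, here $Kr_Z.\sigma_{KZ}=\id$,
then the other triangle composite is idempotent.
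\end{note}

\begin{thebibliography}{99}

\bibitem{AM} M. Aguiar and S. Mahajan, {\em Monoidal Functors, Species and Hopf
Algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem{AB} A. Ardizzoni and L. Bottegoni, {\em Semiseparable functors and
conditions up to retracts}, arXiv:2306.07091.

\bibitem{BD} Yu. Bespalov and B. Drabant, {\em Hopf (bi-)modules and crossed
modules in braided monoidal categories}, J. Pure Appl. Algebra 123 (1998),
105--129.

\bibitem{BCZ} G. B\"ohm, Y. Chen and L. Zhang, {\em On Hopf monoids in duoidal
categories}, J. Algebra 394 (2013), 139--172; arXiv:1212.1018.

\bibitem{Chen} X.-W. Chen, {\em A note on separable functors and monads},
arXiv:1403.1332.

\bibitem{LS} R. G. Larson and M. E. Sweedler, {\em An associative orthogonal
bilinear form for Hopf algebras}, Amer. J. Math. 91 (1969), 75--94.

\bibitem{ML} S. Mac Lane, {\em Categories for the Working Mathematician}, second
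edition, Springer, 1998.

\bibitem{Mes06} B. Mesablishvili, {\em Monads of effective descent type and
comonadicity}, Theory Appl. Categ. 16 (2006), 1--45.

\bibitem{Mes08} B. Mesablishvili, {\em Entwining structures in monoidal
categories}, J. Algebra 319 (2008), 2496--2517.

\bibitem{MW} B. Mesablishvili and R. Wisbauer, {\em Galois functors and
generalised Hopf modules}, J. Homotopy Relat. Struct. 9 (2014), 199--222;
arXiv:1302.1729.

\bibitem{Raf} M. D. Rafael, {\em Separable functors revisited}, Comm. Algebra 18
(1990), 1445--1459.

\end{thebibliography}

\end{document}
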